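\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{main}}
\newtheorem*{theoremB}{Theorem \ref{free}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}

\title[K3-surfaces with involution in odd characteristic]{K3-surfaces with involution and large symplectic symmetry in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
K3-surfaces with an antisymplectic involution and a commuting symplectic action of a finite group $G$ are studied in every characteristic other than two, with wild actions allowed. If the involution has fixed points and $G$ has order greater than 96 or is one of Mukai's groups, all such surfaces are determined explicitly. If it has no fixed points, the action is shown to lift to characteristic zero. Sharp bounds for $|G|$ follow.
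\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p\neq2$, possibly zero. An automorphism of a K3-surface $X$ over $k$ is \emph{symplectic}, respectively \emph{antisymplectic}, if it multiplies a nonzero regular 2-form $\omega$ by $1$, respectively $-1$. A \emph{triple} $(X,\sigma,G)$ consists of a K3-surface, an antisymplectic involution, and a finite group of symplectic automorphisms commuting with it. It is \emph{contained} in $(X',\sigma',G')$ if some isomorphism $X\to X'$ carries $\sigma$ to $\sigma'$ and $G$ into $G'$. A finite group is \emph{wild} if $p$ divides its order, and \emph{tame} otherwise.

\subsection*{Main results}
Frantzen \cite{Fr} studied complex triples with $\Fix_X(\sigma)\ne\emptyset$. She showed that $|G|>96$ forces $X/\sigma$ to be a Del Pezzo surface with connected branch curve, and she listed triples for the eleven maximal groups of Mukai \cite{Mu}. We solve both classification problems in all characteristics $p\ne2$.

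\begin{theoremA}
Let $(X,\sigma,G)$ be a triple with $\Fix_X(\sigma)\neq\emptyset$. Assume that $|G|>96$ or that $G$ is one of Mukai's eleven groups. Then it is contained in a triple from Table \ref{T1} or Table \ref{T2}. All these triples exist in the characteristics indicated.
\end{theoremA}

Each row gives a rational surface $Z$, a section $s$ of $\omega_Z^{-2}$, and a group $\hat G$ of birational maps fixing $s$, which is made explicit in the proof. The surface $X$ is the minimal resolution of the double cover branched along $s=0$, and $\sigma$ is the covering involution. If $s$ is given by a polynomial $F(x,t)$, then $X$ is birational to $y^2=F$. We write $\Sigma_n$ for the Hirzebruch surface with base coordinate $t$, and $e_i$ for the elementary symmetric polynomials in five variables. Finally $q_j=\sum_{i=0}^4\zeta_5^{ij}x_i^2$ and $r_j=\sum_{i=0}^4i^jx_i^2$.

\begin{table}[ht]\small\centering
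\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l|l|l|l}
&$\hat G$&$Z$&$s$&$p\ne$\\\hline
1&$L_2(7)$&$w^2=x^3y+y^3z+z^3x$&$w$&$3,7$\\
2&$L_2(7)$&$\PP_2$&$xy^5+yz^5+zx^5-5x^2y^2z^2$&$5,7$\\
3&$A_6$&$\PP_2$&the sextic invariant of Valentiner's group&$3,5$\\
4&$S_5$&$e_1=e_3=0$&$e_2$&$5$\\
5&$S_5$&$\PP_2$ blown up in $[\pm1:\pm1:1]$&$\sum x^6+(\sum x^2)(\sum x^4)-12x^2y^2z^2$&\\
6&$S_5$&$e_1=e_2=0$&$e_4$&$3,5$\\
7&$C_2^4\rtimes D_{10}$&$q_1=q_{-1}=0$&$q_0$&$5$\\
8&$H_{192}$&$\PP_1\times\PP_1$&$(x^4+1)(t^4+1)+12x^2t^2$&$3$\\
9&$N_{72}$&$x_1^3+x_2^3+x_3^3+x_4^3=0$&$x_1x_2+x_3x_4$&$3$\\
10&$M_9$&$\PP_2$&$x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3)$&$3,5$\\
11&$T_{48}$&$\PP_2$&$xy(x^4-y^4)+z^6$&$5$\\
12&$T_{48}$&$y^2=x^3+t_0t_1(t_0^4-t_1^4)$&$x$&$3,5$
\end{tabular}
\vspace{2mm}
\caption{Triples that exist in characteristic zero}\label{T1}
\end{table}

\begin{table}[ht]\small\centering
\renewcommand{\arraystretch}{1.2}
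\begin{tabular}{r|r|l|r|l|l}
&$p$&$\hat G$&$|\hat G|$&$Z$&$s$\\\hline
13&11&$L_2(11)$&660&$\Sigma_4$&$x^3+t^{11}-t$\\\hline
14&7&$C_2\times L_2(7)$&336&$\Sigma_4$&$x^3+(t^7-t)x$\\
15&7&$C_2\times L_2(7)$&336&$\Sigma_2$&$x^4+t^7-t$\\\hline
16&5&$U_3(5)$&126000&$\PP_2$&$x^6+y^6+z^6$\\
17&5&$S_5$&120&$\PP_2$&$x^6+y^6+z^6+c(x^2+y^2+z^2)^3$, $c\ne0$\\
18&5&$5^{1+2}\rtimes C_4$&500&$\PP_2$&$x^5-x+t^6+ct^2$, $c\neq0$\\
19&5&$S_5$&120&$\Sigma_4$&$x^3+(t^5-t)^2$\\
20&5&$C_2^4\rtimes(C_5\rtimes C_4)$&320&$r_0=r_1=0$&$r_2$\\
21&5&$2.S_5$&240&as in No.\ 12&$x$\\\hline
22&3&$U_3(3)$&6048&as in No.\ 1&$w$\\
23&3&$S_6$&720&$\PP_1\times\PP_1$&$(x^3-t)(t^3-x)$\\
24&3&$C_2^4\rtimes(S_3\times S_3)$&576&$\PP_1\times\PP_1$&$(x^3-x)(t^3-t)$\\
25&3&$3^{1+4}\rtimes C_m$&$243m$&$\Sigma_4$&$x^3-x+t^{10}+bt^4+ct^2$\\
26&3&$N_{72}$&72&$\PP_2$&$(x^3-x)^2+(t^3-t)^2+c$
\end{tabular}
\vspace{2mm}
\caption{Wild triples. Here $b,c\in k$. In No.\ 25, $m=4$ if $b=0$ and $m=2$ otherwise.}\label{T2}
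\end{table}

For each $p\in\{3,5,7,11\}$ there is a row with $Z=\Sigma_4$. In these rows $\sigma$ fixes a rational curve, so Frantzen's first theorem fails in these characteristics. Finiteness fails as well: for $p=5$ there are infinitely many triples with Mukai's group $S_5$. By contrast, involutions without fixed points produce nothing new.

\begin{theoremB}
Let $p>2$, let $\sigma$ be a fixed point free involution of a K3-surface $X$, and let $H$ be a finite group of automorphisms commuting with $\sigma$. If $H$ is wild, then $X$ is ordinary. In all cases $X$ lifts to the Witt ring $W(k)$ together with $\sigma$ and $H$. Thus every finite group action on an Enriques surface in odd characteristic lifts to characteristic zero.
\end{theoremB}

Together the two theorems give a sharp bound, with no hypothesis on fixed points.

\begin{corollary}\label{bound}
The maximal order of $G$ in a triple is $6048$ for $p=3$, $126000$ for $p=5$, $660$ for $p=11$, and $360$ for all other $p\neq2$.
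\end{corollary}

\begin{remark}
The complex case is known. Brandhorst and Hashimoto \cite{BHa} found two cases missing from \cite{Fr}, which are Nos.\ 6 and 8. Brandhorst and Hofmann \cite{BHo} then classified all finite group actions on complex K3- and Enriques surfaces by computer. In positive characteristic, the classifications known to us concern symplectic groups \cite{DK2,OS,WZ,C5}, or extensions of maximal symplectic groups on the superspecial surface \cite{Fri}. They do not classify triples.

Several surfaces in Table \ref{T2} are known as individual examples. Besides the Fermat surfaces, see \cite{DK3} for No.\ 13 and Kond\=o's Coble surfaces MI and MII \cite{Ko} for Nos.\ 23 and 24. The branch curves in Nos.\ 18 and 25 involve the Artin--Schreier curves of \cite{GV}. What is new is the complete list, and the wild case of Theorem \ref{free}. We do not discuss isomorphisms within the families Nos.\ 18, 25 and 26. Nor do we decide which complex Enriques actions have good reduction at a given prime.
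\end{remark}

\subsection*{Equivariant minimal model program}
We follow the strategy of \cite{Fr}. A smooth rational surface with an action of a finite group $G$ admits an equivariant birational morphism onto a smooth surface $Z$, which is either an equivariant conic bundle over $\PP_1$ or a Del Pezzo surface with $\mathrm{Pic}(Z)^G\cong\mathbb Z$. This holds in every characteristic (\cite{Is}, \cite[Example 2.18]{KM}). Hurwitz's bound and the counting of fixed points are not available for wild groups. We replace them by the invariance of the section $s$.

\subsection*{Del Pezzo surfaces}
In degrees four, three and two we use the classification of automorphism groups by Dolgachev--Duncan \cite{DD} and Dolgachev--Martin \cite{DM}. The facts needed are stated where they are used.

\section{Centralizers of antisymplectic involutions}

\subsection{Branch curves and models}
Let $(X,\sigma,G)$ be a triple with $\Fix_X(\sigma)\neq\emptyset$. The fixed set is a smooth curve and $Y=X/\sigma$ is smooth. The tensor $\omega^{-2}$ descends to a $G$-invariant section $s$ of $\omega_Y^{-2}$ vanishing along the branch curve, so $Y$ is rational by Castelnuovo's criterion.

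A \emph{model} is a smooth projective surface $Z$, birational to $Y$, on which $s$ is regular. Every smooth surface obtained by blowing down $Y$ is a model. In coordinates we write $s=F\cdot(\partial_x\wedge\partial_t)^2$. Then $X$ is birational to $y^2=F$, with $\omega=dx\wedge dt/y$. Since $\omega$ is regular on every resolution, this double cover has only rational double points. Equivalently, $B=\{s=0\}\subset Z$ is reduced with \emph{simple} singularities: it has no point of multiplicity $\ge4$, and no triple point with an infinitely near triple point. Conversely, every such pair $(Z,s)$ with $Z$ rational defines a K3-surface.

A birational map $g$ of $Z$ fixes $s$ if and only if $F\circ g=\mathrm{Jac}(g)^2F$. In that case it has exactly one symplectic lift, which is biregular because $X$ is minimal. So we have to classify pairs $(Z,s)$, with $s$ taken up to scalars, together with finite groups fixing $s$.

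\begin{lemma}\label{basic}\
\begin{enumerate}
\item No connected algebraic group of positive dimension acting faithfully on an open subset of $Z$ fixes $s$. In particular, $F$ depends on both coordinates.
\item A tame element of $G$ fixing a curve in $Z$ pointwise has order at most two.
\item A tame element of $G$ has order at most eight. Elements of order two and four have eight and four fixed points in $X$, respectively.
\item On $\PP_2$, on $\PP_1\times\PP_1$, and on the Del Pezzo surface of degree five, a reduced curve in $|-2K|$ has at most two non-simple singular points.
\end{enumerate}
\end{lemma}
\begin{proof}
A group as in (1) would act on $X$, whose automorphism group is discrete. In (2), the element is $(x,t)\mapsto(\lambda x,t)$ near a general point of the curve. There $F$ is $x^e$ times a unit with $e\le1$, so $\lambda^{2-e}=1$. Statement (3) is \cite[Theorem 3.3]{DK2}. For (4), a non-simple point has $\delta$-invariant at least 6. The sum of all $\delta$-invariants of a reduced curve with $c$ components is at most $p_a+c-1\le16$.
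\end{proof}

We use Dickson's classification (see \cite[Section 2]{DD}). A finite subgroup of $\PGL_2(k)$ is one of the following, where $q$ is a power of $p$:
\begin{itemize}
\item a tame cyclic or dihedral group;
\item $A_4$, $S_4$, $A_5$, $L_2(q)$ or $\PGL_2(q)$;
\item an \emph{affine} group $E\rtimes C_m$ of maps $t\mapsto\lambda t+e$, where $E\neq0$ is an additive group and $m$ divides $|E|-1$.
\end{itemize}
For subquotients of $G$, Lemma \ref{basic}(3) bounds the order in the first case by 16, and gives $m\le8$. A polynomial of degree less than $|E|$ that is semi-invariant under $E$ is constant.

The orbits of $A_5$ on $\PP_1$ have length 12 or at least 20 if $p\ne3,5$, and length at least 10 if $p=3$. For $p=5$ we have $A_5=L_2(5)$. The orbits of $L_2(q)$ have length at least $q(q-1)$, except for the zero set of $f_{q+1}=t_0^qt_1-t_0t_1^q$. Invariance of binary forms refers to lifts to $\SL_2(k)$. The form $f_{q+1}$ is invariant under $L_2(q)$ and changes sign under the other elements of $\PGL_2(q)$.

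\subsection{Conic bundles}\label{conic}
Suppose that $G$ acts on a model with an equivariant conic bundle $Z\to\PP_1$. Let $N$ and $\bar G$ be the kernel and the image of the action on the base, and put $K=k(t)$. By Tsen's theorem the generic fiber is a projective line over $K$. On it $F$ is a squarefree binary quartic, and $y^2=F$ is the generic fiber of a genus one fibration on $X$. Let $J$ be the Jacobian fibration, and let $V_4\subset A_4$ be the four-group.

\begin{lemma}\label{kernel}
If $F$ is inseparable, then $p=3$, $N=1$, and $F$ has exactly one $K$-rational root. Otherwise $N$ acts on the roots as a subgroup of $A_4$, and as a subgroup of $V_4$ if $p\neq3$. The group $N\cap V_4$ embeds in $J(K)[2]$. The root fixed by an element of order three in $N$ is $K$-rational.
\end{lemma}
\begin{proof}
In the inseparable case $F=x^3+a$ with $a\notin K^3$, after moving the rational root to infinity and scaling. No nontrivial affine map over $K$ fixes $a^{1/3}$, so $N=1$.

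In the separable case $N$ acts on a smooth genus one curve, fixes $dx/y$, and commutes with $\sigma$. Such automorphisms are generated by translations by 2-torsion points and, if $p=3$ and $j=0$, by an automorphism of order three. The last assertion holds because the Galois action commutes with $N$.
\end{proof}

The surface $J$ is a K3-surface, \'etale locally isomorphic to $X$ over the base \cite{CD}. Hence the two 2-forms are identified, and $G$ acts symplectically on $J$, preserving the zero section. Take a minimal Weierstrass equation
\[
y^2=x^3+a_2x^2+a_4x+a_6,
\]
where $a_i$ is a binary form of degree $2i$. Every element of $G$ acts by a matrix in $\SL_2(k)$ on $(t_0,t_1)$, together with a shift $x\mapsto x+r$, and preserves the right hand side.

For $p\ne3$ we take $a_2=0$, and then $a_4$ and $a_6$ are $\bar G$-invariant. For $p=3$ the first nonzero form among $a_2,a_4$ is invariant. If both vanish, the form $D\neq0$ of degree 10 defined by $da_6=D\,(t_0dt_1-t_1dt_0)$ is invariant. In particular, \emph{$\bar G$ always fixes a nonzero form of degree at most 12}. If $F$ has a $G$-invariant $K$-rational root, then $X=J$ equivariantly, with $\sigma(y)=-y$.

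\begin{proposition}\label{bundles}
If $|G|>96$, the triple is contained in one of Nos.\ 13--15, 19, 23--25. These triples exist.
\end{proposition}
\begin{proof}
The equations on $\Sigma_4$ are minimal Weierstrass equations. The branch curve in No.\ 15 is smooth, and those in Nos.\ 23 and 24 are nodal. So all of them define K3-surfaces.

\emph{The case $p\ne3$.} Here $|\bar G|>24$. If $\bar G=A_5$ and $p\ne5$, then $a_4=0$ and $a_6$ is squarefree. Thus $J(K)[2]=0$ and $|G|=60$.

Suppose $\bar G$ is affine. As $a_4,a_6$ are not both constant, $|E|=p\le11$, and $|\bar G|>24$ gives $p\geq7$. The polynomials $a_4,a_6$ have degree at most one in $t^p-t$, so they are not both even. Hence $m$ is odd. This leaves $p=11$, $m=5$ and $\deg a_6=11$. Again $J(K)[2]=0$, so $|G|=55$.

Therefore $\bar G\supset L_2(q)$ with $q\ge5$. It follows that $q=p\in\{5,7,11\}$, and that $(a_4,a_6)$ is $(0,f_6^2)$, $(f_8,0)$ or $(0,f_{12})$, up to scalars. For $p=5$ we get $G=\PGL_2(5)$, and for $p=11$ we get $G=L_2(11)$. For $p=7$ we get $\bar G=L_2(7)$ and $|N|\le2$.

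The pair $(X,\sigma)$ is determined by the $J[2]$-torsor formed by the roots of $F$. This torsor is \'etale over $\mathbb A^1\setminus\FF_p$, where the fibers are smooth. Dividing by an element of order $p$ in $G$ that acts as $t\mapsto t+1$, we obtain a torsor over $\mathbb G_m$, with coordinate $t^p-t$. Its monodromy group lies in $S_4$, so it has order prime to $p$ and is cyclic. Its image in $S_3$ is the monodromy group of $J[2]$.

For $p=5,11$ this image has order three, so the generator is a 3-cycle. Then $F$ has a unique rational root, and we obtain Nos.\ 19 and 13. For $p=7$ the generator interchanges two basis vectors of $J[2]$, so the first cohomology group has order two and there are at most two torsors. Nos.\ 14 and 15 have Jacobian $J$, and only the first has a rational root, so they are the two possibilities. On each of them $L_2(7)$ acts linearly and commutes with the involution $x\mapsto f_8/x$, respectively $x\mapsto-x$. By the bounds on $N$ and $\bar G$, these maps generate the group of all birational maps preserving $s$ and the ruling.

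\emph{The case $p=3$, $F$ inseparable.} Here $X=J$ is given by $y^2=x^3+a_6$, and $G=\bar G$. By minimality the zeros of $D$ have order at most four. If $G$ is affine, then $|E|\le9$ and $|G|\le72$. So $G\supset L_2(q)$, which forces $D=f_{10}$ and $G=L_2(9)$. Since $D$ determines $a_6$ modulo cubes, the triple is unique.

On No.\ 23 the group $L_2(9)$ acts on the two factors by Frobenius conjugate matrices. Together with the interchange of the factors it generates $S_6$. Either ruling is inseparable in our sense, so the triple is contained in No.\ 23.

\emph{The case $p=3$, $N=A_4$.} All roots of $F$ are rational, and we may write $F=b(t)(x^3-x)$. Since $X$ is a K3-surface with 2-form $dx\wedge dt/y$, the function $b$ is a squarefree quartic form. The group $G$ permutes the four roots, so it acts on $\PP_1\times\PP_1$. Since $|\bar G|>8$, an element of order three permutes the zeros of $b$, and we may take $b=t^3-t$. The stabilizer of $s$ is generated by the interchange of the factors and the pairs in $\PGL_2(3)^2$ of equal sign. This is No.\ 24.

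\emph{The remaining case.} Now $p=3$, $F$ is separable and $|N|\le4$. Then $|\bar G|>24$, and $\bar G$ has an orbit of length at most eight. So it is affine with $|E|\ge9$.

Suppose $a_2\ne0$. Then $a_2$ is constant, so $m\le2$ and $|E|\ge27$. After a shift of $x$ the equation is $y^2=x^3+a_2x^2+a(t)$, where $a$ is invariant of degree at most 24. Hence $a$ is constant, which is impossible.

So $a_2=0$, we may take $a_4=-1$, and $m$ divides 4. By shifting $x$ we can arrange that $a_6=\sum c_it^i$ has no exponent divisible by three. Its degree is at least seven by minimality, and it is prime to three. Hence $J(K)[2]=0$ and $N\subset C_3$.

For $e\in E$ the polynomial $a_6(t+e)-a_6(t)$ has the form $r^3-r$ with $\deg r\le3$. So its coefficients of $t^{10},t^7,t^4$ vanish. This gives successively $c_{11}=0$, $c_8=0$ and $c_7e^3+c_5e=0$. As $|E|\ge9$, we get $c_7=c_5=0$. After an affine change of $t$ and a shift of $x$,
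\[
a_6=t^{10}+bt^4+ct^2 .
\]
The translation by $e$ lifts to $J$ if and only if $e^{81}+b^9e^{27}-c^9e^9+b^3e^3+e=0$. Its three lifts are $x\mapsto x+\alpha t^3+\beta t+\mathrm{const}$, where $\alpha^3=-e$ and $\beta^9=-b^3e^3-e$. They form a group $Q$ of order $3^5$.

The commutator of lifts of $e\neq0$ and $e'$ shifts $x$ by a constant whose ninth power is a polynomial of degree 27 in $e'$. This cannot vanish for all 81 values of $e'$, so $Q$ is extraspecial (cf.\ \cite{GV}). The map $(x,t)\mapsto(\lambda^2x,\lambda t)$ preserves the 2-form for $\lambda=\pm1$, and an element with $\lambda^2=-1$ exists if and only if $b=0$. Thus $G$ acts on $J$ through the group in No.\ 25.

If $N=1$, then $|E|\ge27$ and $E$ lifts to an abelian subgroup of $Q$ meeting the center trivially. This is impossible. So $N=C_3$, the root fixed by $N$ is $G$-invariant, and $X=J$.
\end{proof}

\subsection{Involutions without fixed points}
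The tame case of the lifting problem is standard (cf.\ \cite{Ja}).

\begin{lemma}\label{tame}
A K3-surface with a tame group $H$ containing an antisymplectic element lifts, together with $H$, to a smooth projective family over $W(k)$.
\end{lemma}
\begin{proof}
We have $H^0(T_X)=H^2(T_X)=0$. At each infinitesimal step the lifts therefore form an affine space with an action of $H$, and this action has a fixed point. The obstruction to lifting an invariant ample line bundle lies in $H^2(\mathcal O_X)^H=0$. So the formal lift is algebraizable.
\end{proof}

For the wild case, compare the study of fixed sets in \cite{DK1} and of torsion sections in \cite{IL}.

\begin{lemma}\label{rational}
Let $\sigma$ be a fixed point free involution of $X$, and let $g$ be an automorphism of order $p$ commuting with $\sigma$. Then every curve fixed pointwise by $g$ is rational.
\end{lemma}
\begin{proof}
Let $S=X/\sigma$. The lattice $\mathrm{Num}(S)$ is even and unimodular of signature $(1,9)$. Its $g$-fixed sublattice $\Lambda$ contains an ample class, has rank $10-n(p-1)$ for some $n$, and is unimodular at all primes other than $p$. The form $((g-g^{-1})v,w)$ on $\Lambda^\perp$ is alternating, and $g-g^{-1}$ has determinant $p^n$ there. Hence $\det\Lambda=-p^n$ modulo squares.

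We claim that $\Lambda$ is isotropic. In rank two, $n$ is even and this is clear. In rank four, $n$ is odd, so the determinant is not a square in $\mathbb Q_p$ and $\Lambda$ is isotropic over $\mathbb Q_p$. It is isotropic at all other places as well, and the Hasse principle applies. In higher rank we use Meyer's theorem.

Take a primitive effective isotropic class in $\Lambda$. Its orbit under the reflections in $(-2)$-curves contains a unique nef class, which is therefore also fixed by $g$. This class defines an elliptic fibration on $S$ with exactly two double fibers \cite{CD}. The element $g$ preserves both, and is unipotent on the base, so it acts trivially on the base. The same then holds for the induced elliptic fibration on $X$.

Suppose that $g$ acts nontrivially on the Jacobian of the generic fiber. Then it does so for every smooth fiber. Moreover $p=3$, and $g$ has exactly one fixed point on the geometric generic fiber. So a horizontal fixed curve is rational, and no smooth fiber is fixed pointwise.

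Otherwise $g$ is the translation by a $p$-torsion section $P$ of the Jacobian K3-surface, and there is no horizontal fixed curve. The height formula \cite{SS} reads $0=4+2P\cdot O-\sum_v\mathrm{contr}_v(P)$. As $P$ has odd order, a nonzero contribution is $i(d-i)/d$ with $2i\ne d$ for type $I_d$, or $2/3$ for type $IV$, or $4/3$ for type $IV^*$. Each is less than a quarter of the Euler number of the fiber. So the sum is less than six and $P\cdot O=0$. Hence $g$ acts freely on every smooth fiber.

In both cases all vertical fixed curves are components of singular fibers, and these are rational.
\end{proof}

\begin{theorem}\label{free}
Let $p>2$, let $\sigma$ be a fixed point free involution of a K3-surface $X$, and let $H$ be a finite group of automorphisms commuting with $\sigma$. If $H$ is wild, then $X$ is ordinary. In all cases $X$ lifts to $W(k)$ together with $\sigma$ and $H$.
\end{theorem}
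\begin{proof}
The involution $\sigma$ is antisymplectic, so Lemma \ref{tame} settles the tame case. Let $g\in H$ have order $p$, and assume that $X$ is not ordinary. Then Frobenius vanishes on $H^2(\mathcal O_X)$, and the Artin--Schreier sequence gives $H^*_{\text{\'et}}(X,\FF_p)=\FF_p$.

We apply the usual argument of Smith theory. Since $g$ acts freely outside its fixed set $X^g$, restriction gives isomorphisms of equivariant \'etale cohomology groups
\[
H^n_{\langle g\rangle}(X,\FF_p)\cong H^n_{\langle g\rangle}(X^g,\FF_p)\qquad(n>4).
\]
The left side has dimension one, and the right side has dimension $\sum_i\dim H^i(X^g,\FF_p)$. So $X^g$ is nonempty and connected, with $H^1(X^g,\FF_p)=0$.

Thus $X^g$ is a point, or a curve whose bipartite graph of components and singular points, with one edge for each branch, is a tree. The involution $\sigma$ fixes a vertex of this tree. By Lemma \ref{rational} it preserves a point or a rational curve, and so it has a fixed point. This contradiction shows that $X$ is ordinary.

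An ordinary K3-surface has a projective canonical lift \cite{Ny}, to which all automorphisms extend (\cite[Theorem 4.11]{Sr}, cf.\ \cite{LT}).
\end{proof}

In these lifts $\sigma$ remains free. Symplectic elements of finite order remain symplectic, since roots of unity in $W(k)$ are determined by their reductions. By the complex classification \cite[Section 1]{BHo}, the group $G$ in a triple with $\Fix_X(\sigma)=\emptyset$ therefore embeds in one of
\begin{equation}\label{six}
A_6,\quad A_{4,4},\quad H_{192},\quad C_2^4\rtimes D_{10},\quad S_5,\quad N_{72}.
\end{equation}

\section{Large groups of symplectic transformations}

\begin{theorem}\label{main}
Let $(X,\sigma,G)$ be a triple with $\Fix_X(\sigma)\neq\emptyset$. Assume that $|G|>96$ or that $G$ is one of Mukai's eleven groups. Then it is contained in a triple from Table \ref{T1} or Table \ref{T2}. All these triples exist in the characteristics indicated.
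\end{theorem}

Until Section \ref{small} we assume $|G|>96$. By Proposition \ref{bundles} we need only consider Del Pezzo models $Z$ with $\mathrm{Pic}(Z)^G\cong\mathbb Z$. These are $\PP_2$, the quadric with $G$ interchanging the rulings, and the surfaces of degree at most six.

\subsection{Double covers of $\PP_2$}\label{plane}
Here $s$ is a sextic form fixed by the lifts of $G$ to $\SL_3(k)$. In an affine chart it is a polynomial $F(x,t)$ of degree at most six. A nontrivial projective map fixing a line pointwise is called an \emph{elation} if it is unipotent, and a \emph{homology} otherwise. The next two observations do not use the assumption $|G|>96$.

\begin{lemma}\label{unip}
If $G$ is wild, then $p\in\{3,5\}$. A group of elations in $G$ with a common center has order at most $p$. If $G$ contains a group $T$ of translations of order greater than $p$, then $p=3$. In this case, in suitable coordinates, $T=\FF_3^2$ and $F=\phi(x^3-x,t^3-t)$ with $\deg\phi=2$.
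\end{lemma}
\begin{proof}
Elations with a common center act by translations on the generic line through it. There $F$ is a nonconstant polynomial of degree at most six, so the group has order at most six.

A unipotent element that is not an elation is conjugate to $(x,t)\mapsto(x+2t+1,t+1)$, which fixes $v=t^2-x$. For $p\ge7$ an invariant $F$ equals $A(v)+A'(v)(t^p-t)$ for some polynomials $A,A'$. The second summand is the part of $F$ that is odd in $t$, so it has degree at most six and must vanish. This contradicts Lemma \ref{basic}(1).

A group $T$ as in the statement does not lie in a line, so we may assume that it contains $\FF_p^2$. Then $F=\phi(x^p-x,t^p-t)$ with $p\deg\phi\le6$. If $\phi$ is linear, or is fixed by a nonzero translation, it is fixed by a line of translations. Then $F$ is fixed by a one-dimensional group, contrary to Lemma \ref{basic}(1). So $\deg\phi=2$, $p=3$ and $T=\FF_3^2$.
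\end{proof}

Let $A\subset G$ be a diagonal subgroup. Each monomial $x^it^j$ of $F$ defines a character $(i-2,j-2)$ of the torus that is trivial on $A$. By Lemma \ref{basic}(1) these characters generate a sublattice $M'\subset\mathbb Z^2$ of rank two, and
\begin{equation}\label{index}
|A|\ \text{ divides }\ [\mathbb Z^2:M'].
\end{equation}
Suppose an element of $G$ permutes the coordinate points cyclically. Then it makes $\mathbb Z^2$ into the ring of Eisenstein integers, with norm $a^2+ab+b^2$, and $M'$ into an ideal. The characters in question have norm at most 12, so $|A|\le12$.

\subsubsection*{Irreducible groups}
We use the classification of Mitchell and Bloom (\cite{Mi,Bl}, see \cite[Section 1]{DM}). An irreducible finite subgroup of $\PGL_3(k)$ satisfies one of the following:
\begin{itemize}
\item it preserves a triangle or a smooth conic;
\item $p\neq3$ and it lies in the Hessian group of order 216;
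\item it is $L_2(7)$ or $A_6$, each unique up to conjugacy, or $p=5$ and it is $A_6.2$ or $A_7$;
\item it contains $L_3(q)$ or $U_3(q)$ with index one or three.
\end{itemize}

\begin{proposition}
If $G$ is irreducible, the triple is contained in one of Nos.\ 2, 3, 16, 17. These triples exist.
\end{proposition}
\begin{proof}
If $G$ preserves a triangle, then $|G|\le6\cdot12$. The Hessian group has no proper subgroup of order greater than 96, and it contains a homology of order three, so Lemma \ref{basic}(2) excludes it. The nonconstant invariants of $\SL_3(q)$ have degree at least $q^2+q+1>6$, by Dickson's theorem.

The orbits of $U_3(q)$ on the Hermitian curve have length at least $q^3+1>6(q+1)$. By B\'ezout's theorem this curve is a component of $B$. For $q=3$ the residual conic cannot be invariant. So $q=5$ and $B$ is the Fermat sextic. The stabilizer of $s$ is then $U_3(5)$, which gives No.\ 16.

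Let $H$ be $A_5$ or $L_2(q)$ with $q\ge5$, preserving a smooth conic $Q=0$. Restrict an invariant sextic to the conic, divide by $Q$ if the result is zero, and repeat. This shows that, modulo $Q^3$, there are at most as many invariant sextics as invariant binary forms of degrees 4, 8 and 12. For $p\in\{3,5\}$ and $q>5$ only $Q^3$ remains. For $H=A_5$ and $p\ne3$ the space has dimension at most two.

Hence, if $G$ preserves a conic, then $p=5$ and $G=\PGL_2(5)=\mathrm{SO}_3(\FF_5)$, and $s$ is as in No.\ 16 or 17. The singular points of these sextics are $\FF_5$-rational, as the gradient shows. So the curves are reduced, and their singularities are simple by Lemma \ref{basic}(4).

Suppose $G\supset A_6$ and $G$ preserves no conic. Then $p\ne3$ and $Q^3$ is not invariant, so $s$ is unique. For $p=5$ it is the Fermat sextic, since $A_6\subset U_3(5)$. Otherwise the group is tame, and the invariant sextic exists as in characteristic zero. It is reduced because $A_6$ preserves no curve of degree at most three, and Lemma \ref{basic}(4) applies. This is No.\ 3.

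Finally let $G=L_2(7)$, so that $p\neq7$. The sextics invariant under $C_7\rtimes C_3$ are spanned by $xy^5+yz^5+zx^5$ and $x^2y^2z^2$. The latter is not $G$-invariant, so $s$ is the classical invariant in No.\ 2. It is smooth by the Jacobian criterion. For $p=5$ it is Hermitian, hence equivalent to the Fermat sextic.
\end{proof}

\subsubsection*{Reducible groups}
\begin{lemma}\label{linear}
If $G$ fixes the point $[0:0:1]\notin B$ and the line $z=0$, then $p=5$ and $s=z^6+f_6(t_0,t_1)$ in suitable coordinates. The triple is then contained in No.\ 16.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(2) the group induced on the line has order greater than 48. It fixes the coefficients of $s=z^6+\sum a_iz^{6-i}$ up to scalars. If it is affine, then $|E|>6$, all $a_i$ are powers of one linear form, and $B$ is a cone. Otherwise it has an orbit of length at most six only if $p=5$ and it contains $L_2(5)$.
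\end{proof}

\begin{proposition}\label{red}
If $G$ is reducible and fixes no singular point of $B$, the triple is contained in No.\ 16 or 18. The triples No.\ 18 exist.
\end{proposition}
\begin{proof}
\emph{First assume that $G$ fixes no flag.} It fixes a point or a line, and acts on the corresponding pencil or line through a group $\bar G$ without fixed points. The kernel is an extension of a group of order at most two by a group $T$ of elations. If $|T|=p$, its center and axis form a fixed flag.

If $|T|>p$, then by Lemma \ref{unip} we have $p=3$, $T=\FF_3^2$ and $G/T\subset\GL_2(3)$. This subgroup has order greater than ten and is irreducible, so it contains $Q_8$. But $Q_8$ cannot fix the quadratic part of $\phi$.

So $T=1$ and $|\bar G|>48$, whence $\bar G\supset V_4$. The commutator of lifts of two involutions in $V_4$ is a nontrivial element of the kernel, hence a central homology. Its center is not on $B$, since the tangent line there would give a fixed flag. Lemma \ref{linear} applies.

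\emph{Now assume that $G$ fixes a flag.} Write $G=U\rtimes A$, where $A$ is diagonal and $U$ consists of maps
\[
(x,t)\mapsto(x+\alpha t+\beta,\ t+e).
\]
Write $F=\sum a_i(t)x^{6-i}$ with $\deg a_i\le i$. The fixed point is not singular on $B$, so $F$ contains one of $x^6$, $x^5t$, $x^5$. The determinant of the corresponding character with any other character of $F$ has absolute value at most 12. By \eqref{index}, $|A|\le12$, and $|A|\le10$ if $p=3$, by Lemma \ref{basic}(3). Therefore either $p=3$ and $|U|\ge27$, or $p=5$ and $|U|\ge25$. By Lemma \ref{unip}, some element of $U$ has $\alpha\ne0$, and the group $E$ of all values $e$ has order at least $|U|/p$.

We use the following observation. Suppose that $x'=x+r(t)$ is $U$-invariant for a polynomial $r$. Then $U\cong E$. If $F$, written in $x'$ and $t$, has $t$-degree less than $|U|$, then $F\in k[x']$, contrary to Lemma \ref{basic}(1).

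Let $p=3$. Then $a_1$ is $E$-invariant, hence constant. If $a_1\neq0$, comparing coefficients of $x^4$ shows that $x'=x+a_2/(5a_1)$ is invariant. The $t$-degree is at most 12, a contradiction. So $a_1=0\ne a_0$, and $a_2$ is invariant, hence constant. The coefficient of $x^3t^3$ now gives $2a_0\alpha^3=0$ for all elements of $U$, again a contradiction.

Let $p=5$. If $a_0\ne0$, the observation applies to $x'=x+a_1/(6a_0)$. So $a_0=0$ and $a_1$ is invariant, say $a_1=1$. The homogeneous part of degree six of $F$ has $x$-degree at most four and is fixed by some $x\mapsto x+\alpha t$ with $\alpha\ne0$. So it is a multiple of $t^6$, and $\deg a_5\le4$.

Suppose $j\in\{2,3,4\}$ is maximal with $a_{6-j}\ne0$. Then $a_{6-j}$ is constant and $x'=x+a_{7-j}/(ja_{6-j})$ is invariant. The $t$-degree is at most 20, a contradiction. Therefore $F=x^5+a_5x+a_6(t)$, and $a_5$ is constant.

If $\deg a_6\le5$, the line at infinity lies in $B$ and meets the residual quintic in a single point. This would be a fixed singular point, so $\deg a_6=6$. If $a_5=0$, then $U\cong E$ fixes the derivative of $a_6$, which has degree five, and this is impossible. So we may take $a_5=-1$.

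For $e\in E$, the polynomial $a_6(t+e)-a_6(t)$ has no terms $t^3$ and $t^2$. So $a_6$ has no terms $t^4$ and $t^3$. An affine change of coordinates gives $F=x^5-x+t^6+ct^2$, which is a smooth sextic. The translations of $t$ that lift are the roots of $e^{25}+2c^5e^5+e$, and their lifts form a group $5^{1+2}$. For $c\ne0$ the diagonal parts are $(\lambda^2x,\lambda t)$ with $\lambda^4=1$, which gives No.\ 18. For $c=0$ the curve is Hermitian.
\end{proof}

If $G$ fixes a singular point of $B$, blowing it up gives a model with an equivariant conic bundle. So Proposition \ref{bundles} completes the case of the plane.

\subsection{Double covers of $\PP_1\times\PP_1$}\label{quadric}
Let $G_0\subset G$ be the subgroup of index two preserving the rulings, so that $|G_0|>48$. Its actions on the two factors have isomorphic images $\bar G$ and isomorphic kernels $N$, and $N$ embeds as a normal subgroup in $\bar G$. Moreover $s\in V\otimes V$, where $V$ is the space of binary quartics. We go through the kernels allowed by Lemma \ref{kernel}.

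If $N=C_2$, then $\bar G$ is cyclic or dihedral and $|G_0|\le32$. If $N=A_4$, then $p=3$ and $s$ is the product of the two invariant quartics, which gives No.\ 24.

If $N=V_4$, then $\bar G=S_4$, and in suitable coordinates $G_0=S_4\times_{S_3}S_4$. So $s$ is an $S_3$-invariant element of $W\otimes W$, where $W=V^{V_4}=\langle t^4+1,t^2\rangle$. The group $S_3$ acts on $\Lambda^2W$ by the sign character, and $C_3$ has a one-dimensional space of invariants in $\mathrm{Sym}^2W$. Hence $s$ is the polarization of the octahedral form $(t^4+1)^2+12t^4$. For $p=3$ it is equivalent to No.\ 24. For $p\ne3$ it is No.\ 8, which is reduced and has simple singularities by Lemma \ref{basic}(4). The same argument, applied to the full stabilizer of $s$, shows that this stabilizer is $V_4^2\rtimes(S_3\times C_2)=H_{192}$.

Suppose $|N|\in\{1,3\}$ and $\bar G$ is affine, which is automatic if $|N|=3$. Then $|E|\ge5$, and $G$ acts by affine maps in $(x,t)$. The coefficients of $x^4$ and of $t^4$ in $F$ are semi-invariant, hence constant. So $\deg F\le6$, the plane is a model, and Section \ref{plane} applies.

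In the remaining case $N=1$, and $G_0$ contains $A_5$ or $L_2(q)$ with $q\ge5$. By Section \ref{conic} it fixes a binary form of degree at most 12, so $q\le11$. For $q=p\ge5$ all automorphisms of $L_2(p)$ come from $\PGL_2(p)$, so this group acts diagonally in suitable coordinates. As $V$ is irreducible, $s=(x-t)^4$, which is not reduced.

Thus $p\ne5$ and $G_0\supset A_5$, acting either diagonally or with a twist by the outer automorphism. For $p\neq3$ the $A_5$-module $V$ is irreducible. For $p=3$ it is a nonsplit extension of the trivial module by a simple module of dimension four. In both cases each action has at most one invariant in $V\otimes V$, up to scalars. For the diagonal action this is $(x-t)^4$. For the twisted action it is No.\ 23 if $p=3$. Otherwise it is No.\ 6, whose branch curve is smooth by the Jacobian criterion. Applying the above to the full stabilizer of $s$, we find that it is $S_6$, respectively $S_5$.

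\subsection{Double covers of Del Pezzo surfaces of degree six, five and four}
\subsubsection*{Degree six}
Here $\Aut(Z)=\mathbb G_m^2\rtimes D_{12}$. Since $G$ preserves no conic class, its image in $D_{12}$ contains an element of order three. The torus characters occurring in $H^0(-2K_Z)$ have norm at most four. As after \eqref{index}, we get $|G\cap\mathbb G_m^2|\le4$, so $|G|\le48$.

\subsubsection*{Degree five}
Here $G=\Aut(Z)=S_5$. The stabilizer of a $(-1)$-curve acts on it through $S_3$, which preserves exactly one effective divisor of degree two. So if there were two independent invariant sections, some nonzero invariant section would vanish on all ten $(-1)$-curves. In a plane model with base points the coordinate points and $[1:1:1]$, that section is $xyz(x-y)(y-z)(z-x)$. It changes sign under a transposition. Hence $s$ is unique.

Over $\mathbb C$, Wiman's sextic in No.\ 5 is an invariant section (this is the surface 3b of \cite{Fr}). It remains nonzero and invariant modulo every odd $p$. If its divisor were not reduced, it would be twice an invariant anticanonical curve. But the only $S_4$-invariant cubic in the coordinates of No.\ 5 is $xyz=0$, which misses the four points. The subgroup $A_4$ has no fixed point, so the singularities are simple by Lemma \ref{basic}(4).

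\subsubsection*{Degree four}
Here $\Aut(Z)=C_2^4\rtimes\Gamma$. The group $C_2^4$ consists of the sign changes in coordinates diagonalizing the pencil of quadrics through $Z$, and $\Gamma\subset\PGL_2(k)$ is the stabilizer of the five singular members \cite[Theorem 3.1]{DD}. Since $|\Gamma|>6$, these five members form an orbit of $C_5$. So $Z$ and $\Aut(Z)$ are as in No.\ 7 or No.\ 20. As $C_5$ acts irreducibly on $C_2^4$, the group $G$ contains $C_2^4\rtimes C_5$.

If a linear automorphism $g$ multiplies a quadratic form by $\chi$ modulo the pencil, it multiplies the corresponding section by $\chi\cdot\det(g|_{\rm pencil})^2\det(g)^{-2}$. So $s$ is a diagonal form that is fixed by the cyclic shift modulo the pencil. This forces $s=q_0$, respectively $s=r_2$. The same formula shows that $\Aut(Z)$ fixes $s$. The curve $B$ is smooth because Vandermonde determinants do not vanish.

\subsection{Double covers of Del Pezzo surfaces of degree three and two}
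\subsubsection*{Degree three}
By \cite[Theorem 1.1]{DD}, the cubic surfaces with more than 96 automorphisms are the following:
\begin{itemize}
\item the Clebsch cubic, with group $S_5$, for $p\ne5$;
\item the Fermat cubic, with group $C_3^3\rtimes S_4$, for $p\ne3$;
\item one cyclic cubic, with group $3^{1+2}\rtimes C_4$ for $p\ne3$ and $3^{1+2}\rtimes C_8$ for $p=3$.
\end{itemize}
On the Clebsch cubic the only invariant quadric is $e_2$, and it cuts out a smooth curve. This is No.\ 4.

On the Fermat cubic, $|G|>96$ implies that $G\cap C_3^3\ne1$ and that either $G\supset C_3^3$ or the image of $G$ in $S_4$ contains $A_4$. As $A_4$ acts irreducibly on $C_3^3$, we have $G\supset C_3^3$ in any case. So $G$ contains an element of order three fixing a plane section, contrary to Lemma \ref{basic}(2). The same contradiction arises on the cyclic cubic for $p\neq3$. The case $p=3$ is treated in Lemma \ref{borel}.

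\subsubsection*{Degree two}
Write $Z$ as $w^2=f$, where $C=\{f=0\}$ is a smooth plane quartic. Write $s=\alpha w+Q$ with $Q$ a quadratic form, and let $\bar G$ be the image of $G$ in $\Aut(C)$. By \cite{DM}, the group $\Aut(C)$ is wild only if $p=3$. It has order greater than 96 only for Klein's quartic, where it is $L_2(7)$ for $p\neq3,7$ and $U_3(3)$ for $p=3$.

Suppose $\alpha=0$. Then $Q$ is reduced, and we may assume that $G$ contains the Geiser involution, so that $|\bar G|>48$. If $Q$ is smooth, then $\bar G$ acts on it with an orbit of length at most eight. Hence $\bar G$ is wild, $p=3$, and $\bar G$ is affine with $|E|\ge9$. In coordinates where $Q=t^2-x$, the quartic has degree at most eight in $t$ when written in $Q$ and $t$. So it is a polynomial in $Q$, which is absurd.

If $Q$ is a line pair, then $\bar G$ acts on the pencil through the vertex by a group of order at most 16. The kernel has order at most four. If it had order four, a generator would be a homology, and one of its lifts would contradict Lemma \ref{basic}(2). So $|\bar G|\le48$, a contradiction.

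Thus $\alpha\ne0$ and $G\cong\bar G$, so $C$ is Klein's quartic. If $G\supset L_2(7)$, then $Q=0$, and we obtain Nos.\ 1 and 22. The other subgroups of $U_3(3)$ of order greater than 96 lie in a Borel subgroup $3^{1+2}\rtimes C_8$.

\begin{lemma}\label{borel}
Let $p=3$. Suppose that $Z$ is the cubic surface with 216 automorphisms, or that $Z$ is the surface in No.\ 22 and $G$ maps isomorphically into a Borel subgroup. Then the triple is contained in No.\ 22.
\end{lemma}
\begin{proof}
For $p=3$ Klein's quartic is Hermitian, and the surface in No.\ 22 has the affine equation $w^2=z^3-z+x^4$. The group $U=3^{1+2}$ fixes $w$ and acts on $x$ by nine translations. Its center acts by $z\mapsto z+1$. The remaining automorphisms in question are generated by
\[
(x,z,w)\mapsto(\lambda x,\lambda^4z,\pm\lambda^2w),\qquad\lambda^8=1.
\]
With $v=w-x^2$ the equation becomes $v^2+2vx^2=z^3-z$. This defines a smooth cubic surface, on which $U$ and the maps with positive sign act linearly. So it is the cubic surface with 216 automorphisms.

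In both cases $G$ contains $U$ and an element with $\lambda^2=-1$. Also $s=h\cdot(\partial_x\wedge\partial_w)^2$, where $h$ is either a polynomial of degree at most two in $x,v,z$, or a multiple of $w$ plus such a polynomial in $x,z$. Invariance under the center eliminates $z$, and invariance under the nine translations gives $h\in k[w]$. So $h=\alpha w+\beta$. The element with $\lambda^2=-1$ has squared Jacobian $-1$, whence $\beta=0$.
\end{proof}

\subsection{Double covers of Del Pezzo surfaces of degree one}\label{one}
Write $Z$ as $y^2=x^3+a_2x^2+a_4x+a_6$, where $a_i$ is now a binary form of degree $i$. Write $s=\alpha x+Q(t_0,t_1)$.

If $\alpha=0$, then $G$ preserves the two distinct zeros of $Q$. So it acts on the anticanonical pencil through a tame cyclic or dihedral group. The kernel acts on the generic fiber, which is an elliptic curve. It fixes the origin and multiplies $dx/y$ by $\pm1$, so its order divides six. Hence $|G|\le96$.

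If $\alpha\ne0$, we may assume $s=x$. Putting $x=w^2$ exhibits $X$ as the double plane
\begin{equation}\label{dp}
y^2=w^6+a_2w^4+a_4w^2+a_6 .
\end{equation}
The group $G$ acts faithfully on this plane, fixing the line $w=0$ and the point $t_0=t_1=0$. Lemma \ref{linear}, applied to the involution $y\mapsto-y$, gives $p=5$, $a_2=a_4=0$ and $a_6=f_6$. It also shows that $G$ lies in the stabilizer $2.S_5$ of this point in $U_3(5)$. That stabilizer commutes with $\sigma$, and we obtain No.\ 21.

\subsection{The groups $N_{72}$, $M_9$ and $T_{48}$}\label{small}
These are the Mukai groups of order at most 96. For $p\ne3$ they are tame, so the triple lifts by Lemma \ref{tame}. By \cite{Fr} (see also \cite{BHa}) the geometric generic fiber is one of Nos.\ 9--12. In these rows $Z$ and $B$ have smooth reduction for all $p\ge5$. An isomorphism between the generic fibers of two smooth projective families of K3-surfaces specializes to an isomorphism of the special fibers \cite{MM}, compatibly with the group actions. So the triple is the reduction of one of Nos.\ 9--12. For $p=5$, Nos.\ 10 and 11 reduce into No.\ 16, and No.\ 12 reduces into No.\ 21.

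From now on let $p=3$. By \cite{DD} and the bound in degree six, none of the three groups acts on a Del Pezzo model of degree three to six with invariant Picard rank one. (In degree four there is no element of order three. In degree three the order of $\Aut(Z)$ is not divisible by 48, and it is divisible by 9 only for $3^{1+2}\rtimes C_2$ and $3^{1+2}\rtimes C_8$. In degree six we note that $T_{48}$ has no abelian normal subgroup of order four.) The case $\alpha=0$ of Section \ref{one} is excluded by the group structure obtained there.

\begin{proposition}
For $p=3$ the group $M_9$ does not occur, and the triples with group $N_{72}$ are those of No.\ 26.
\end{proposition}
\begin{proof}
Both groups have a unique minimal normal subgroup $P=C_3^2$, with nonabelian quotient $Q_8$, respectively $D_8$. On a conic bundle, Lemma \ref{kernel} gives $N=1$. But $G$ is not on Dickson's list.

On the quadric, $P$ acts nontrivially on both factors by Lemma \ref{kernel}, so $G$ acts by affine maps in $(x,t)$. If $P$ acts faithfully on the factors, then $\deg F\le6$ as in Section \ref{quadric}. Otherwise $F$ is a polynomial in $x^3-x$ and $t^3-t$, and again $\deg F\le 6$. So the plane is a model.

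Suppose $G\subset\PGL_3(k)$ preserves a sextic $B$ or a smooth quartic. Then $G$ is reducible, and it is not triangular because $G/P$ is nonabelian. So $P$ consists of elations with a common center or a common axis. As in Lemma \ref{unip} a common center is impossible, so $P=\FF_3^2$ is a group of translations and $G$ has no fixed point. This excludes \eqref{dp}. It also excludes degree two, since a $P$-invariant polynomial of degree at most four has degree at most three.

For the plane, $F=\phi(x^3-x,t^3-t)$, where $\phi$ has degree two and is invariant under $G/P\subset\GL_2(3)$. For $Q_8$ there is no such $\phi$, and for $D_8$ we obtain No.\ 26. This sextic has two cusps at infinity, and is otherwise smooth except for nine nodes when $c=0$.
\end{proof}

\begin{proposition}
For $p=3$ the only triple with group $T_{48}\cong\GL_2(3)$ is No.\ 11.
\end{proposition}
\begin{proof}
Each of the three subgroups of order four in $Q_8\subset G$ fixes four of the eight fixed points of the center. So $Q_8$ has a fixed point in $X$. On the base of a conic bundle preserved by $G$ or by $\SL_2(3)$, Lemma \ref{kernel} shows that $Q_8$ has noncyclic image, which has no fixed point. This excludes conic bundles and the quadric.

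In the remaining cases $G$ embeds in $\PGL_3(k)$. (In degree two, its center is not generated by the Geiser involution, because it lies in the commutator subgroup.) The central involution is a homology, and $G$ acts on the complement of its axis as $\GL_2(\FF_3)$. The invariants of this action are generated in degrees six and eight, and the only nonconstant semi-invariant of degree at most four is $f_4$.

So there is no smooth invariant quartic. In \eqref{dp} we get $a_2=a_4=0$, which makes $Z$ singular. For the plane, $F$ is the octahedral sextic plus a nonzero constant, which is No.\ 11. Its eight singular points form one orbit, so they are simple by Lemma \ref{basic}(4).
\end{proof}

\subsection*{Conclusion}
Proposition \ref{bundles} and the preceding subsections prove Theorem \ref{main}. The groups in \eqref{six} have order at most 360, so Corollary \ref{bound} follows from the tables. The bounds are attained by Nos.\ 22, 16, 13 and 3.

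\begin{remark}
The smooth members of No.\ 17 are pairwise non-isomorphic as triples, because $\PGL_2(5)$ is its own normalizer in $\PGL_3(k)$.

The threshold 96 cannot be lowered. Over $\mathbb C$, take $F=(x^3-1)(t^3-1)$ on $\PP_1\times\PP_1$. It is fixed by a subgroup of index three in $A_4\times A_4$ and by the interchange of the factors, which together generate a group of order 96. Here $\sigma$ fixes eight rational curves, so this triple is not contained in any triple of Table \ref{T1}.
\end{remark}

\end{document}
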